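\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\typea}{\textsf{A}}
\newcommand{\typeb}{\textsf{B}}

\title{Small Tetrahedra Containing a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how small a tetrahedron containing a given convex body in
$\Reals^3$ can be made. The corresponding question for triangles in the
plane was answered in 1918. In space, it is conjectured that $9/2$ times
the volume of the body always suffices, which would be tight for
parallelepipeds, but the best general bound has been the factor $9$
obtained by Chakerian in 1973. We prove that every convex body in
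$\Reals^3$ lies in a tetrahedron of less than $4.95$ times its volume.
This is within ten percent of the conjectured value; the conjecture
itself remains open. We also solve the variant in which one facet has to
be parallel to a given plane, showing that the optimal factor for it is
$27/4$.
\end{abstract}

\section{Introduction}
Replacing a convex object by a simple container of nearly the same size
is a basic step in convex geometry, optimization and geometric
computing, and a simplex is the simplest polytope that can serve as the
container. In the plane, the cost of this step is well understood. Gross
proved that every convex body lies in a triangle of at most twice its
area, and that parallelograms need this factor~\cite{Gross-1918}.
Kuperberg later generalized the result in several
ways~\cite{Kuperberg-1983}. For a convex polygon, O'Rourke et al.\ showed
how to find a smallest such triangle in linear time~\cite{ORourke-1986}.

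In $\Reals^d$, Chakerian~\cite{Chakerian-1973} proved that every convex
body lies in a simplex of at most $d^{d-1}$ times its volume.
Kanazawa~\cite{Kanazawa-2014} obtained the same factor by another
argument. For large $d$, a theorem of Giannopoulos and Hartzoulaki gives
the factor $(c\sqrt d\log d)^d$~\cite{Giannopoulos-2002}, and Galicer et
al.\ removed the logarithm~\cite{Galicer-2019}. Here $c$ is an
unspecified absolute constant, so these two results give no explicit
improvement for $d=3$.

Smallest enclosing tetrahedra in $\Reals^3$ have also received attention.
Klee showed that the centroid of each facet of a smallest enclosing
simplex belongs to the body~\cite{Klee-1986}, and Zhou and Suri computed
a smallest tetrahedron containing $n$ points in $O(n^4)$
time~\cite{Zhou-2002}. However, the worst-case volume of this
tetrahedron is not known. A smallest tetrahedron containing a
parallelepiped has $9/2$ times its volume~\cite{Lassak-1999}, and it is
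conjectured that no convex body needs more~\cite{Galicer-2019,Weisstein}.
As far as we know, the best published upper bound for general convex
bodies in $\Reals^3$ is still Chakerian's factor $9$.

\subsection{Our results}
We reduce the upper bound from $9$ to $4.95$, with no assumption of
symmetry or smoothness. We do not prove the conjecture, but the optimal
factor is now confined to the interval $[4.5,\,4.95]$. We also determine
the optimal factor exactly when the direction of one facet is
prescribed.

The main tool is a bound that depends only on the areas of parallel
sections. Given a supporting plane of the body, let $A(z)$ be the area of
the section at distance $z$ from it. We show that some enclosing
tetrahedron with a facet on this plane has volume at most
$\frac92\max_z zA(z)$. For this, we determine the contacts of a smallest
tetrahedron aligned to the coordinate axes, and then rotate the axes
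about the normal of the plane. It remains to choose the plane. We divide
convex bodies into two types according to their moments of inertia. A
body of the first type is close to a ball, and a regular tetrahedron is
good enough for it. For a body of the second type, we find a supporting
plane for which $\max_z zA(z)$ is less than $11/10$ times the volume.

\begin{theorem}\label{thm:main}
Every convex body $K\subset\Reals^3$ is contained in a tetrahedron of
volume less than $4.95\vol(K)$.
\end{theorem}

\begin{theorem}\label{thm:direction}
For every convex body $K\subset\Reals^3$ and every plane $H$, there is a
tetrahedron of volume at most $\frac{27}{4}\vol(K)$ that contains $K$ and
has a facet parallel to $H$. The factor $27/4$ is best possible.
\end{theorem}

\section{Preliminary}
A \emph{convex body} is a compact convex set with nonempty interior.
Throughout, $K$ is a convex body in $\Reals^3$, and
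$h_K(u)=\max_{p\in K}\langle p,u\rangle$ is its support function. We use
standard facts on mixed volumes and sections from~\cite{Schneider-2014}.

Let $H$ be a supporting plane of $K$. We choose Cartesian coordinates in
which $H$ is the plane $z=0$ and the $z$-coordinates of the points of $K$
fill an interval $[0,w]$. A set is \emph{horizontal} if $z$ is constant
on it. We write $K_z$ for the horizontal section of $K$ at height $z$,
and $A(z)$ for its area. The function $A$ is continuous on $[0,w]$, and
$\sqrt A$ is concave by the Brunn--Minkowski inequality. Let
\[
  \Phi(H)=\max_{0\le z\le w} zA(z).
\]
The supporting plane $z=w$ is called \emph{opposite} to $H$ and is
denoted by $H'$. Thus $\Phi(H')=\max_z (w-z)A(z)$.

We apply the following elementary inequality to chord lengths with $k=2$
and to section areas with $k=3$.

\begin{lemma}\label{lem:product}
Let $k\in\{2,3\}$, and let $f\ge0$ be a function on $[0,w]$ such that
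$f^{1/(k-1)}$ is concave. Then for all $s,t\in[0,w]$,
\[
  tf(t)\cdot(w-s)f(s)\le\Big(\frac k2\int_0^w f\Big)^2 .
\]
\end{lemma}
\begin{proof}
For $a\le b$ and $\lambda\in[0,1]$, concavity gives
$f((1-\lambda)a+\lambda b)\ge(1-\lambda)^{k-1}f(a)+\lambda^{k-1}f(b)$.
Hence $k\int_a^b f\ge(b-a)(f(a)+f(b))$.

If $t\le s$, we use this on $[0,t]$ and $[s,w]$ and get
$k\int_0^w f\ge tf(t)+(w-s)f(s)$. If $s<t$, we use it on $[0,s]$, $[s,t]$
and $[t,w]$ and get
\[
  k\int_0^w f\ge sf(s)+(t-s)\big(f(s)+f(t)\big)+(w-t)f(t)
  =tf(s)+(w-s)f(t).
\]
In both cases the AM--GM inequality finishes the proof.
\end{proof}

\subsection{Existence of a smallest aligned tetrahedron}
For $\theta\in\Reals/2\pi\mathbb{Z}$, the \emph{$\theta$-coordinates} are
obtained by turning the $x$- and $y$-axes through the angle $\theta$
about the $z$-axis.

\begin{definition}
A tetrahedron $v_1v_2v_3v_4$ is \emph{$\theta$-aligned} if, in
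$\theta$-coordinates,
\[
  z(v_1)=z(v_2)=z(v_3)=0<z(v_4)\qquad\text{and}\qquad
  y(v_1)=y(v_2)<y(v_3).
\]
A horizontal triangle $p_1p_2p_3$ is a \emph{$\theta$-triangle} if
$y(p_1)=y(p_2)>y(p_3)$ in $\theta$-coordinates.
\end{definition}

\begin{lemma}\label{lem:existence}
For every $\theta$, there is a tetrahedron of minimum volume among the
$\theta$-aligned tetrahedra containing $K$.
\end{lemma}
\begin{proof}
For large $N$, the inequalities $x\ge-N$, $y\ge-N$, $z\ge0$ and
$x+y+z\le N$ define a $\theta$-aligned tetrahedron containing $K$. Take a
sequence of such tetrahedra whose volumes tend to the infimum. They
contain a fixed ball and have bounded volumes, so their vertices are
bounded and converge along a subsequence. The limit contains $K$ and is
therefore nondegenerate. This implies that both strict inequalities in
the definition hold for the limit.
\end{proof}

\subsection{Classification of convex bodies}\label{sec:types}
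Theorem~\ref{thm:main} is invariant under invertible affine maps. To
prove it, we may thus assume that the centroid of $K$ is the origin and
that
\[
  \frac1{\vol(K)}\int_K\langle p,u\rangle^2\,dp=1
  \qquad\text{for every unit vector }u .
\]
Up to scaling, this is the usual isotropic
position~\cite{Milman-1989}. We call such a body \emph{isotropic}, and
let $r$ be the radius of the largest ball in $K$ centered at the
centroid. An isotropic body has one of two types.
\begin{itemize}
\item[-] Type \typea. It satisfies $r^2\ge 35/8$.
\item[-] Type \typeb. It satisfies $r^2<35/8$.
\end{itemize}
For instance, a ball has $r^2=5$ and is of type \typea, while a cube has
$r^2=3$ and is of type \typeb.

\section{Enclosing a body of type \typea}
A body of type \typea\ is almost filled by a ball. We use this to bound
its mean width, and then apply the standard averaging over all rotations
of a regular tetrahedron.

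\begin{lemma}\label{lem:type-A}
Every isotropic body $K$ is contained in a regular tetrahedron of volume
at most $\frac{6\sqrt3}{\pi}\,(5/r^2)^3\vol(K)$. If $K$ is of type
\typea, this is less than $4.94\vol(K)$.
\end{lemma}
\begin{proof}
Let $B\subseteq K$ be the ball of radius $r$ about the origin, and let
$\nu=\vol(K)/\vol(B)$. Among sets of volume $\vol(K)$, the mean of
$|p|^2$ is smallest for the ball of radius $r\nu^{1/3}$ about the origin.
The mean is $\frac35r^2\nu^{2/3}$ for this ball and $3$ for $K$. Hence
$\nu^2\le(5/r^2)^3$.

Let $\bar h$ be the mean of $h_K$ over the unit sphere. Mixed volumes are
monotone under inclusion, so
\[
  \frac{\bar h}{r}\vol(B)=V(K,B,B)\le V(K,K,K)=\vol(K).
\]
That is, $\bar h\le r\nu$.

Let $u_1,\dots,u_4$ be the outer unit normals of a regular tetrahedron.
The halfspaces $\langle p,u_i\rangle\le h_K(u_i)$ intersect in a regular
tetrahedron containing $K$. Since $\sum_iu_i=0$, its inradius is
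$\frac14\sum_ih_K(u_i)$. The mean of this number over all rotations of
the four normals is $\bar h$, so it is at most $r\nu$ for some rotation.
A regular tetrahedron of inradius $1$ has volume $8\sqrt3$. We thus
obtain a tetrahedron of volume at most
\[
  8\sqrt3\,r^3\nu^3=\frac{6\sqrt3}{\pi}\,\nu^2\vol(K)
  \le\frac{6\sqrt3}{\pi}\Big(\frac5{r^2}\Big)^3\vol(K).
\]
For type \typea\ we have $5/r^2\le8/7$, and
$\frac{6\sqrt3}{\pi}(8/7)^3<3.308\cdot1.493<4.94$.
\end{proof}

\section{Enclosing a body with a facet on a given plane}
In this section $K$ is an arbitrary convex body and $H$ is a supporting
plane of $K$. We bound the volume of an enclosing tetrahedron in terms of
$\Phi(H)$.

\subsection{Contacts of a smallest aligned tetrahedron}
The next lemma adapts Klee's centroid condition~\cite{Klee-1986} to
aligned tetrahedra.

\begin{lemma}\label{lem:contacts}
Let $T$ be a smallest $\theta$-aligned tetrahedron containing $K$. Then
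some section $K_z$ contains a $\theta$-triangle of area $\Delta$ such
that $\vol(T)=9z\Delta$.
\end{lemma}
\begin{proof}
We work in $\theta$-coordinates. Let $T=v_1v_2v_3v_4$. For
$i\in\{1,2,3\}$, let $F_i$ be the facet opposite to $v_i$ and let $c_i$
be its centroid. We claim that $c_1,c_2\in K$, and that the line through
$c_3$ parallel to the $x$-axis meets $K$.

Suppose that the claim fails for an index $i$. By separation, there is an
affine function $\psi$ that is positive on $K\cap F_i$ and negative at
$c_i$. For $i=3$ we separate the projections to the $yz$-plane, so that
$\psi$ does not depend on $x$. Let $\alpha$ be the affine function that
vanishes on $F_i$ and has $\alpha(v_i)=1$, and put
$\alpha_\varepsilon=\alpha+\varepsilon\psi$. The function $\alpha$ is
nonnegative on $K$ and positive on the compact set
$K\cap\{\psi\le0\}$. Hence $\alpha_\varepsilon\ge0$ on $K$ for all small
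$\varepsilon>0$.

Replace the halfspace $\alpha\ge0$ bounding $T$ by
$\alpha_\varepsilon\ge0$. The resulting tetrahedron $T_\varepsilon$
contains $K$. It has the vertex $v_i$, and its other vertices are
\[
  v_i+\lambda_j(v_j-v_i),\qquad
  \lambda_j=\frac{1+\varepsilon\psi(v_i)}
  {1+\varepsilon\psi(v_i)-\varepsilon\psi(v_j)}\qquad(j\ne i).
\]
It follows that $T_\varepsilon$ is $\theta$-aligned. For $i=3$ this uses
$\psi(v_1)=\psi(v_2)$, which gives $\lambda_1=\lambda_2$. Moreover,
\[
  \frac{\vol(T_\varepsilon)}{\vol(T)}=\prod_{j\ne i}\lambda_j
  =1+3\varepsilon\psi(c_i)+O(\varepsilon^2)<1
\]
for small $\varepsilon>0$. This contradicts the choice of $T$ and proves
the claim.

The three centroids lie at height $z=z(v_4)/3$, and
$c_i-c_j=(v_j-v_i)/3$. Hence $c_1c_2c_3$ is a $\theta$-triangle, and its
area $\Delta$ is one ninth of the area of $v_1v_2v_3$. By the claim, we
can slide $c_3$ parallel to $c_1c_2$ until it lies in $K$. This gives a
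$\theta$-triangle of area $\Delta$ in $K_z$, and
$\vol(T)=\frac13\cdot3z\cdot9\Delta=9z\Delta$.
\end{proof}

\subsection{Rotating the coordinate axes}
The height $z$ in Lemma~\ref{lem:contacts} depends on $\theta$, so it is
not enough to choose a good orientation for one fixed section. We
instead follow all the heights that could give too large a tetrahedron.
Let $I_\theta$ be the set of $z\in[0,w]$ such that $K_z$ contains a
$\theta$-triangle of area $\Delta$ with $z\Delta>\Phi(H)/2$.

\begin{lemma}\label{lem:intervals}
The sets $I_\theta$ have the following properties.
\begin{itemize}
\item[(a)] Each $I_\theta$ is an interval, possibly empty.
\item[(b)] For each $z$, the set $\{\theta\mid z\in I_\theta\}$ is open.
\item[(c)] For each $\theta$, the sets $I_\theta$ and $I_{\theta+\pi}$ are
disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z_0,z_1\in I_\theta$, and take a witnessing triangle at each
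height $z_i$. Let $b_i$ be the length of its side parallel to the
$x$-axis and let $a_i$ be the corresponding altitude, so that
$z_ia_ib_i>\Phi(H)$. Label both triangles so that $x(p_1)<x(p_2)$, and
combine corresponding vertices with weights $1-\lambda$ and $\lambda$,
where $\lambda\in[0,1]$. The result is a $\theta$-triangle in $K$ whose
parameters $z,a,b$ are the same convex combinations of the $z_i,a_i,b_i$.
By the weighted AM--GM inequality,
\[
  zab\ge(z_0a_0b_0)^{1-\lambda}(z_1a_1b_1)^{\lambda}>\Phi(H).
\]

(b) Shrink a witnessing triangle slightly about its centroid, keeping the
strict inequality. Every sufficiently small rotation of the shrunken
triangle about the centroid stays inside the original triangle.

(c) Suppose that $K_z$ contains a $\theta$-triangle of area $\Delta$ and
a $(\theta+\pi)$-triangle of area $\Delta'$. In $\theta$-coordinates, let
$[y_0,y_0+\ell]$ be the range of $y$ on $K_z$, and let $f(t)$ be the
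length of the chord of $K_z$ on the line $y=y_0+t$. Then $f$ is concave
and has integral $A(z)$. There are $s,t\in[0,\ell]$ with
$\Delta\le tf(t)/2$ and $\Delta'\le(\ell-s)f(s)/2$.
Lemma~\ref{lem:product} with $k=2$ gives $\Delta\Delta'\le A(z)^2/4$.
Thus $z\min\{\Delta,\Delta'\}\le zA(z)/2\le\Phi(H)/2$.
\end{proof}

\begin{lemma}\label{lem:sections}
For every supporting plane $H$ of $K$, there is a tetrahedron of volume
at most $\frac92\Phi(H)$ that contains $K$ and has a facet on $H$.
\end{lemma}
\begin{proof}
We first show that some $I_\theta$ is empty. Suppose not. Let $U$ be the
set of $\theta$ for which there are $z\in I_\theta$ and
$z'\in I_{\theta+\pi}$ with $z<z'$. By Lemma~\ref{lem:intervals}(b), $U$
is open. By parts (a) and (c), $I_\theta$ and $I_{\theta+\pi}$ are
disjoint nonempty intervals, so exactly one of $\theta$ and $\theta+\pi$
belongs to $U$. Hence $U$ and $U+\pi$ partition the circle into two
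nonempty open sets, which is impossible.

Choose $\theta$ with $I_\theta=\emptyset$. By Lemmas~\ref{lem:existence}
and~\ref{lem:contacts}, a smallest $\theta$-aligned tetrahedron
containing $K$ has volume $9z\Delta\le\frac92\Phi(H)$.
\end{proof}

\subsection{A facet of prescribed direction}
Let $H$ and $H'$ be the two supporting planes of $K$ parallel to a given
plane. Lemma~\ref{lem:product} with $f=A$ and $k=3$ shows that
$\min\{\Phi(H),\Phi(H')\}\le\frac32\vol(K)$. Lemma~\ref{lem:sections}
then gives an enclosing tetrahedron of volume at most
$\frac{27}4\vol(K)$ with a facet on $H$ or on $H'$.

For the lower bound, let $K$ be the octahedron $|x|+|y|+|z|\le1$, which
has volume $4/3$. Let $T\supseteq K$ be a tetrahedron with a horizontal
facet. This facet is at a distance $t\ge1$ from the plane $z=0$, and the
height $h$ of $T$ over it is larger than $t$. The plane $z=0$ meets $T$ in
a triangle that contains a square of area $2$ and so has area at least
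$4$. Therefore
\[
  \vol(T)\ge\frac h3\Big(\frac{h}{h-t}\Big)^2\cdot4\ge9t
  \ge\frac{27}4\vol(K),
\]
because $h^3/(h-t)^2$ is smallest at $h=3t$. This proves
Theorem~\ref{thm:direction}.

\section{Enclosing a body of type \typeb}
Let $K$ be an isotropic body of type \typeb, and let $H$ be a supporting
plane at distance $r$ from its centroid. We show that $\Phi(H)$ or
$\Phi(H')$ is less than $\frac{11}{10}\vol(K)$. The choice of $H$ gives a
lower bound on a second moment of the section areas. We then prove that
this moment is smaller if both $\Phi(H)$ and $\Phi(H')$ are large.

\subsection{The profile of a body}
We call a continuous concave function $\rho:[-1,1]\to[0,\infty)$ a
\emph{profile} if $\int_{-1}^1\rho^2=10/11$, and we write
\[
  Q(\rho)=3\int_{-1}^1\xi^2\rho(\xi)^2\,d\xi .
\]
We use the same notation $Q$ for functions that are not profiles. With
$z$, $w$ and $A$ defined from $H$ as before, the \emph{profile of $K$} is
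given by
\[
  \xi=\frac{2z}{w}-1,\qquad
  \rho(\xi)^2=\frac{10}{11}\cdot\frac{wA(z)}{2\vol(K)} .
\]
It is a profile because $\sqrt A$ is continuous and concave. It satisfies
\begin{equation}\label{eq:profile}
  \max_\xi(1+\xi)\rho(\xi)^2=\frac{10\,\Phi(H)}{11\vol(K)},\qquad
  \max_\xi(1-\xi)\rho(\xi)^2=\frac{10\,\Phi(H')}{11\vol(K)} .
\end{equation}

\begin{lemma}\label{lem:lower}
The profile of $K$ satisfies $Q(\rho)>139/275$.
\end{lemma}
\begin{proof}
For a uniformly random point of $K$, the height $z$ has mean $r$ and
variance $1$. With $\lambda=2/w$, the mean of $\xi^2$ is therefore
\[
  \lambda^2+(\lambda r-1)^2\ge\frac1{1+r^2}>\frac8{43},
\]
where the first inequality comes from minimizing over $\lambda$. Hence
$Q(\rho)>\frac{30}{11}\cdot\frac8{43}=\frac{240}{473}>\frac{139}{275}$.
\end{proof}

\subsection{The excess over a linear piece}
To bound $Q(\rho)$ from above, we compare $\rho$ with a piecewise linear
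function $\rho_0\le\rho$. If $g$ is linear on $[a,b]$ with $g(a)=p$ and
$g(b)=q$, then
\begin{align}
  3\int_a^b g^2&=(b-a)(p^2+pq+q^2),\label{eq:mass}\\
  3\int_a^b\xi^2g^2&=\frac{b-a}{10}\big[p^2(6a^2+3ab+b^2)
  +pq(3a^2+4ab+3b^2)+q^2(a^2+3ab+6b^2)\big].\label{eq:moment}
\end{align}
The next lemma shows that concavity keeps the excess $\rho^2-\rho_0^2$
from concentrating at $\pm1$. Let
\[
  W(a)=\frac{21+18a+11a^2}{50}.
\]
This function is increasing for $a\ge0$. For $a\in[0,1]$ we also have
$W(a)\ge a^2$, since $W(a)-a^2=(1-a)(21+39a)/50$.

\begin{lemma}\label{lem:excess}
Let $\rho$ be a profile, let $b\in(-1,1)$, and let $J$ be one of the
intervals $[-1,b]$ and $[b,1]$, of length $|J|$. Let $\rho_0$ be the
linear function on $J$ that agrees with $\rho$ at $b$ and vanishes at the
other endpoint. Put $e_J=3\int_J(\rho^2-\rho_0^2)$. If
$e_J\le|J|\rho(b)^2$, then
\[
  3\int_J\xi^2(\rho^2-\rho_0^2)\le W(|b|)\,e_J .
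\]
\end{lemma}
\begin{proof}
Parametrize $J$ by $\xi=\pm(1-x)+xb$ with $x\in[0,1]$. A profile is
positive on $(-1,1)$, so we can define $g(x)=\rho(\xi)/\rho(b)$. Then $g$
is concave, $g(1)=1$ and $g(x)\ge x$. Put $c=1-|b|$ and
$\omega(x)=(1-cx)^2$. We have $\xi^2\le\omega(x)$, and $\omega$ is
nonincreasing on $[0,1]$. The number $\eta=3\int_0^1(g^2-x^2)\,dx$ lies
in $[0,1]$ by assumption, and it suffices to prove that
\[
  3\int_0^1\omega\,(g^2-x^2)\,dx\le W(|b|)\,\eta .
\]

Choose $\gamma\ge0$ with $\gamma+\gamma^2=\eta$. Then $\gamma<2/3$. By
\eqref{eq:mass}, the linear function $g_1(x)=x+\gamma(1-x)$ satisfies
$\int_0^1 g_1^2=\int_0^1 g^2$. Since $g-g_1$ is concave and vanishes at
$1$, the set where it is nonnegative is an interval $[x_0,1]$. Hence
\[
  \int_0^1\omega\,(g^2-g_1^2)
  =\int_0^1\big(\omega-\omega(x_0)\big)(g^2-g_1^2)\le0,
\]
and we may replace $g$ by $g_1$. From
$g_1^2-x^2=2\gamma x(1-x)+\gamma^2(1-x)^2$ we get
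\[
  3\int_0^1\omega\,(g_1^2-x^2)\,dx
  =\eta\,\frac{\omega_1+\gamma\omega_2}{1+\gamma},\qquad
  \omega_1=1-c+\frac{3c^2}{10},\quad
  \omega_2=1-\frac c2+\frac{c^2}{10}.
\]
As $\omega_2\ge\omega_1$ and $\gamma<2/3$, the last fraction is at most
\[
  \frac35\omega_1+\frac25\omega_2=1-\frac45c+\frac{11}{50}c^2=W(|b|).
  \qedhere
\]
\end{proof}

\subsection{Profiles above a tent}
If both maxima in \eqref{eq:profile} are at least $1$, then the graph of
$\rho^2$ meets both curves $1/(1-\xi)$ and $1/(1+\xi)$. We first treat
the case in which it meets one of them at a value larger than $1$.

\begin{lemma}\label{lem:tent}
If a profile satisfies $\rho(a)^2=1/(1-a)$ for some $a\in(0,1)$, then
$Q(\rho)\le139/275$.
\end{lemma}
\begin{proof}
Let $\rho_0\le\rho$ be the piecewise linear function through $(-1,0)$,
$(a,\rho(a))$ and $(1,0)$. By \eqref{eq:mass} and \eqref{eq:moment},
\[
  3\int_{-1}^1\rho_0^2=\frac2{1-a},\qquad
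  Q(\rho_0)=\frac{1+3a^2}{5(1-a)} .
\]
The total excess $e=3\int_{-1}^1(\rho^2-\rho_0^2)$ satisfies
\[
  0\le e=\frac{30}{11}-\frac2{1-a}\le\frac8{11}-2a .
\]
The left inequality gives $a\le4/15$. Both $J=[-1,a]$ and $J=[a,1]$ have
$|J|\rho(a)^2\ge1>e$, so Lemma~\ref{lem:excess} yields
$Q(\rho)\le Q(\rho_0)+eW(a)$. Since $(1+3a)/(1-a)\le27/11<5/2$, we have
\[
  Q(\rho_0)=\frac15+\frac a5\cdot\frac{1+3a}{1-a}\le\frac15+\frac a2 .
\]
Also,
\[
  eW(a)\le\Big(\frac8{11}-2a\Big)W(a)
  =\frac{84}{275}-\frac{159}{275}a-\frac{14}{25}a^2-\frac{11}{25}a^3
  \le\frac{84}{275}-\frac a2 .
\]
The two bounds add up to $139/275$.
\end{proof}

\subsection{Profiles above a chain of three segments}
In the remaining case, the graph of $\rho^2$ meets both curves at values
at most $1$.

\begin{lemma}\label{lem:chain}
If a profile satisfies $\rho(-s)^2=1/(1+s)$ and $\rho(t)^2=1/(1+t)$ for
some $s,t\in[0,1]$, then $Q(\rho)\le139/275$.
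\end{lemma}
\begin{proof}
After a reflection we may assume $s\le t$. Put
\[
  m=\frac{s+t}2,\qquad d=\frac{t-s}2,\qquad n=1+m,\qquad
  D=\frac{d^2}{n^2-d^2}.
\]
Then $0\le d\le m$ and $d\le1/2$. Let $p=\rho(-s)=(n-d)^{-1/2}$ and
$q=\rho(t)=(n+d)^{-1/2}$, and put $\beta=2mpq$. Note that
\[
  \beta\ge\frac{2m}n\qquad\text{and}\qquad D\ge\frac{d^2}{n^2}.
\]
Let $\rho_0\le\rho$ be the piecewise linear function through $(-1,0)$,
$(-s,p)$, $(t,q)$ and $(1,0)$, with pieces of length zero omitted.

\emph{The excess.} By \eqref{eq:mass},
\[
  3\int_{-1}^1\rho_0^2=\frac{n+d}{n-d}+\frac{n-d}{n+d}+\beta=2+4D+\beta .
\]
Thus the total excess $e=3\int_{-1}^1(\rho^2-\rho_0^2)$ satisfies
\begin{equation}\label{eq:e}
  0\le e=\frac8{11}-4D-\beta\le\frac8{11}-\frac{2m}n-\frac{4d^2}{n^2}.
\end{equation}
In particular $2m/n\le8/11$, that is, $m\le4/7$. On the other hand,
\[
  (1-s)p^2\ge(1-t)q^2=\frac2{n+d}-1\ge1-\frac{2m}n-\frac{2d}{n^2}.
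\]
By \eqref{eq:e}, the last expression exceeds $e$ by at least
\[
  \frac3{11}+\frac{4d^2-2d}{n^2}\ge\frac3{11}-\frac14>0 .
\]
Hence $t<1$, and Lemma~\ref{lem:excess} applies to both $[-1,-s]$ and
$[t,1]$. We have $W(s)\le W(t)$, and $\xi^2\le t^2\le W(t)$ on $[-s,t]$.
Summing over the three intervals gives
\begin{equation}\label{eq:split}
  Q(\rho)\le Q(\rho_0)+eW(t).
\end{equation}

\emph{The moment of $\rho_0$.} We apply \eqref{eq:moment} to the three
pieces and collect the terms in $p^2$, $q^2$ and $pq$. With
$E=1+m+2m^2+6d^2$, this gives
\begin{align*}
  Q(\rho_0)&=\frac{n+d}{n-d}\cdot\frac{E-d(3+4m)}{10}
  +\frac{n-d}{n+d}\cdot\frac{E+d(3+4m)}{10}
  +\beta\Big(\frac{m^2}5+d^2\Big)\\
  &=\frac{1+m+2m^2}5+\frac65d^2-\frac45D\,(1+3m+m^2-3d^2)
  +\beta\Big(\frac{m^2}5+d^2\Big).
\end{align*}
Since $2d^2\le d\le m$, we have $1+3m+m^2-3d^2\ge n^2-d^2$. Therefore
\[
  Q(\rho_0)\le\frac{1+m+2m^2}5+\frac25d^2
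  +\beta\Big(\frac{m^2}5+d^2\Big).
\]

\emph{Eliminating $\beta$ and $d$.} Substitute this bound and
$e=\frac8{11}-4D-\beta$ into \eqref{eq:split}. The coefficient of $\beta$
is $m^2/5+d^2-W(t)\le t^2-W(t)\le0$, so we may replace $\beta$ by $2m/n$.
We also have $DW(t)\ge d^2W(m)/n^2$. Consequently,
\[
  Q(\rho)\le\frac{1+2m+3m^2+4m^3}{5n}
  +\Big(\frac8{11}-\frac{2m}n\Big)W(t)
  +d^2\Big(\frac25+\frac{2m}n-\frac{4W(m)}{n^2}\Big).
\]
The coefficient of $d^2$ equals $(38m^2+34m-32)/(25n^2)$. Its numerator
increases with $m$ and equals $-8/49$ at $m=4/7$, so the last term can be
dropped. The coefficient of $W(t)$ is nonnegative and $t\le2m$, so we may
replace $W(t)$ by $W(2m)$. We arrive at
\begin{align*}
  Q(\rho)&\le\frac1n\Big(\frac{1+2m+3m^2+4m^3}5
  +\frac{(8-14m)(21+36m+44m^2)}{550}\Big)\\
  &=\frac{139+107m+89m^2-88m^3}{275\,n}
  =\frac{139}{275}-\frac{m\,(32-89m+88m^2)}{275\,n}.
\end{align*}
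The quadratic $32-89m+88m^2$ is positive because
$89^2<4\cdot32\cdot88$. This proves the lemma.
\end{proof}

We can now bound $\Phi$ for one of the two planes.

\begin{lemma}\label{lem:type-B}
Every isotropic body $K$ of type \typeb\ is contained in a tetrahedron of
volume less than $4.95\vol(K)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the profile of $K$, and suppose that both $\Phi(H)$ and
$\Phi(H')$ are at least $\frac{11}{10}\vol(K)$. The continuous functions
$(1+\xi)\rho(\xi)^2$ and $(1+\xi)\rho(-\xi)^2$ vanish at $\xi=-1$, and by
\eqref{eq:profile} each of them reaches the value $1$. Thus there are
$s,t\in(-1,1]$ with
\[
  \rho(-s)^2=\frac1{1+s}\qquad\text{and}\qquad\rho(t)^2=\frac1{1+t}.
\]
If $s<0$, we apply Lemma~\ref{lem:tent} with $a=-s$. If $t<0$, we apply
it to the reflected profile with $a=-t$. Otherwise we apply
Lemma~\ref{lem:chain}. In every case $Q(\rho)\le139/275$, contrary to
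Lemma~\ref{lem:lower}.

Hence $\min\{\Phi(H),\Phi(H')\}<\frac{11}{10}\vol(K)$, and
Lemma~\ref{lem:sections} gives an enclosing tetrahedron of volume less
than $\frac92\cdot\frac{11}{10}\vol(K)=4.95\vol(K)$.
\end{proof}

Every convex body has an affine image of type \typea\ or \typeb, so
Lemmas~\ref{lem:type-A} and~\ref{lem:type-B} prove
Theorem~\ref{thm:main}.

\section{Discussion}
We have shown that the worst-case ratio between the volume of a smallest
enclosing tetrahedron and the volume of the body lies between $4.5$ and
$4.95$. Whether it equals $4.5$ is still open. By
Lemma~\ref{lem:sections}, a positive answer would follow if every convex
body in $\Reals^3$ had a supporting plane $H$ with $\Phi(H)\le\vol(K)$.
Lemma~\ref{lem:product} with $k=2$ provides such a plane whenever the
section areas are concave in some direction, so the conjecture holds for
all these bodies. We do not know whether such a plane always exists. The
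octahedron in the proof of Theorem~\ref{thm:direction} shows that its
direction cannot be prescribed.

\end{document}
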